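\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}

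\begin{document}

\title[An equivariant Nash embedding theorem]{An equivariant Nash embedding theorem\\ for symmetric spaces of non-compact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski realized Ricci soliton solvmanifolds and two-step nilmanifolds as subgroups of solvable Iwasawa groups, and left open the case of general left-invariant metrics.
We prove that a Riemannian manifold with an effective, proper, cocompact isometric action of a Lie group $G$ embeds equivariantly and isometrically into a symmetric space of non-compact type if and only if $G$ is linear.
Moreover, every simply connected completely solvable Lie group, with any left-invariant metric, is a subgroup of a solvable Iwasawa group.
We also show that $\SL(n+1,\R)/\SO(n+1)$ contains, up to scaling, all homogeneous expanding Ricci solitons of dimension $n$. This size is optimal up to one unit.
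\end{abstract}

\subjclass[2020]{53C42, 53C35, 53C30, 22E25, 53C25}
\keywords{Equivariant isometric embedding, Nash's theorem, Ado's theorem, symmetric space, Iwasawa group, Ricci soliton}
\maketitle

\section{Introduction}

Ado's theorem realizes every Lie algebra by matrices, and Nash's theorem~\cite{Nash} realizes every Riemannian manifold inside a Euclidean space. A Riemannian manifold with a group of isometries carries both kinds of structure, and one would like to have a single embedding that respects the two. For compact manifolds this was achieved by Moore~\cite{Moore} in the homogeneous case, and by Moore and Schlafly~\cite{MS} for arbitrary actions of compact Lie groups. For non-compact groups, Euclidean spaces are no longer adequate targets. There are positive results for Bieberbach groups~\cite{BQ,Qiu}, but already the hyperbolic plane has no equivariant isometric immersion into a Euclidean space~\cite{Vargas}.

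Jablonski~\cite{Jab:emb} proposed symmetric spaces as targets. A symmetric space of non-compact type is isometric to the solvable part $AN$ of an Iwasawa decomposition of its isometry group, endowed with a left-invariant metric. We call $AN$ its \emph{solvable Iwasawa group}. Jablonski proved that a simply connected completely solvable Ricci soliton, or a simply connected two-step nilpotent Lie group with a left-invariant metric, is isometrically isomorphic to a subgroup of some $AN$. He suspected that the same holds for all nilpotent groups, and left general metrics on solvable groups open. He also asked whether arbitrary Lie groups with left-invariant metrics can be realized inside some canonical Riemannian Lie group.

This theorem, together with Tamaru's examples~\cite{Tamaru}, led Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru~\cite{DST} to propose the study of homogeneous Ricci solitons by means of submanifold geometry in symmetric spaces. They classified the examples of codimension one, and further classifications appeared in~\cite{SL,CS}. Underlying this project is the question of which Riemannian manifolds, with which symmetries, can be found inside symmetric spaces of non-compact type. In this article we answer that question for all cocompact actions, and in particular for all homogeneous spaces.

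We call a Lie group \emph{linear} if it is isomorphic to a closed subgroup of some $\GL(d,\R)$. It may be disconnected, or discrete. A map $f$ from a $G$-manifold to a symmetric space $\bar M$ is \emph{equivariant} if there is a continuous homomorphism $\rho\colon G\to\Isom(\bar M)$ with $f(\gamma x)=\rho(\gamma)f(x)$. The space $\SL(m,\R)/\SO(m)$ always carries the metric $\tr(P^{-1}dP)^2$ of the positive definite matrices of determinant one.

\begin{theo}\label{th:main}
Let $G$ be a Lie group acting smoothly, effectively and properly on a connected manifold $M$, with $M/G$ compact. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $G$ is linear.
\item For some $G$-invariant Riemannian metric, $M$ admits an equivariant isometric embedding into a symmetric space of non-compact type.
\item There is a representation $\rho\colon G\to\SL(m,\R)$ with the following property: for every $G$-invariant Riemannian metric $g$ and every sufficiently large $c>0$, there is a proper $\rho$-equivariant isometric embedding of $(M,cg)$ into $\SL(m,\R)/\SO(m)$.
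\end{enumerate}
In this case, any irreducible symmetric space of non-compact type and sufficiently large rank can also be used as the target in {\rm(iii)}.
\end{theo}

Multiplying $g$ by $c$ amounts to rescaling the symmetric space, so every $(M,g)$ as in (iii) embeds isometrically into a symmetric space. A choice of scale is unavoidable (Remark~\ref{rem:scale}). Cocompactness cannot be replaced by bounded geometry, even for compact $G$ (Remark~\ref{rem:cocompact}).

Compact groups, real algebraic groups and simply connected solvable groups are linear; for connected groups it suffices to have a faithful representation~\cite{Goto}. Theorem~\ref{th:main} therefore applies to their homogeneous spaces with compact isotropy and to their cocompact proper actions of any cohomogeneity. It also applies to the universal cover of any closed manifold whose fundamental group is a discrete linear group. Note that $\rho$ depends on the action but not on the metric. For instance, a single isometric action of $G$ on a symmetric space has among its orbits, up to scaling, all $G$-invariant metrics on $G/H$. With Euclidean targets this fails already for $\mathsf{SU}(2)$ (Remark~\ref{rem:euclid}).

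For completely solvable groups the embedding can be placed inside the Iwasawa group. This confirms Jablonski's expectation for nilpotent groups and settles the problem for all completely solvable ones.

\begin{theo}\label{th:solvable}
Let $S$ be a simply connected completely solvable Lie group. There is an integer $r$ with the following property. Let $AN$ be the solvable Iwasawa group of an irreducible symmetric space of non-compact type and rank at least $r$, and let $g$ be any left-invariant metric on $S$. Then, for all sufficiently large $c$, the group $(S,cg)$ is isometrically isomorphic to a closed subgroup of $AN$. If $S$ is nilpotent, this subgroup can be chosen inside $N$.
\end{theo}

Conversely, connected Lie subgroups of $AN$ are simply connected and completely solvable. Theorem~\ref{th:solvable} thus determines the class of metric Lie groups within which the classifications of~\cite{DST,SL,CS} take place. Its proof also gives a metric version of Ado's theorem for all real Lie algebras (Corollary~\ref{cor:Ado}), and it answers Jablonski's question on a canonical ambient group for all linear groups (Remark~\ref{rem:Frobenius}).

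It is also natural to ask how large the symmetric space must be in order to contain a given soliton (see the introduction of~\cite{CS}). The construction in~\cite{Jab:emb} uses a sum of adjoint representations of successive quotients, and it is equivariant only under a solvable group. We obtain an almost optimal size with an explicit scale and, separately, equivariance under all isometries.

\begin{theo}\label{th:solitons}
Let $M$ be a homogeneous expanding Ricci soliton of dimension $n$, scaled so that its soliton constant $\lambda<0$ satisfies $|\lambda|\le 1/(32n+16)$.
\begin{enumerate}[\rm(i)]
\item $M$ is isometric to a closed subgroup of the solvable Iwasawa group of the symmetric space $\SL(n+1,\R)/\SO(n+1)$. For each $n\ge3$, the size $n+1$ cannot be replaced by any number smaller than $n$, at any scale.
\item After a further rescaling, $M$ admits a proper isometric embedding into some $\SL(m,\R)/\SO(m)$ that is equivariant under the full isometry group of $M$.
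\end{enumerate}
\end{theo}

The main difficulty is that the usual way of lengthening a map, by adding oscillations, is not available along orbits: an equivariant map is determined on an orbit by its value at one point. Jablonski overcomes this by combining conjugations of a representation with the dilations generated by a positive derivation. General groups have no such dilations.

Our three results rest on a different mechanism. An inner product $h$ on a vector space $V$ and a vector $u\in V$ determine an inner product on $V\oplus\R$. If $h$ and $u$ vary over a manifold, the metric induced by the symmetric space is
\[
\tr(h^{-1}dh)^2+2\,h(du,du).
\]
This formula is known from the geometry of normal distributions~\cite{CO}. We treat $h$ as an unknown. It can be chosen algebraically so that $h(du,du)$ is the prescribed metric. Replacing $u$ by a large multiple then makes the first term a small error. On a Lie group, the error is removed by Brouwer's fixed point theorem. For general actions we use the Nash--Moser theorem, and we must choose $u$ and $h$ so that the linearized equation is solvable. For this we adapt the linear device used to embed manifolds into spaces of indefinite signature~\cite{Clarke,GR}.

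Section~\ref{sec:prelim} collects what we need about spaces of inner products. Theorems~\ref{th:solvable}, \ref{th:solitons} and~\ref{th:main} are proved in Sections~\ref{sec:solvable}, \ref{sec:solitons} and~\ref{sec:cocompact}, respectively. Each of these sections opens with the relevant background. Section~\ref{sec:cocompact} does not depend on the two preceding ones, and it is used in the proof of Theorem~\ref{th:solitons}~(ii).

\section{Preliminaries}\label{sec:prelim}

Unless otherwise stated, maps are smooth and representations are real and finite-dimensional. A \emph{closed embedding} of Lie groups is an injective proper homomorphism.

For a vector space $E$, let $\Pp(E)$ be the space of inner products on $E$, with the metric $g_E=\tr(P^{-1}dP)^2$. The group $\GL(E)$ acts on $\Pp(E)$ properly and isometrically by $\gamma\cdot P=P(\gamma^{-1}\cdot,\gamma^{-1}\cdot)$. The direct sum map $\Pp(E_1)\times\Pp(E_2)\to\Pp(E_1\oplus E_2)$ is an isometric embedding. Given $P\in\Pp(E)$ and $T\in\End(E)$, we write $T^*$ for the $P$-adjoint of $T$ and put $\|T\|_P^2=\tr TT^*$. The Killing field induced by $T$ has squared length
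\begin{equation}\label{eq:killing}
\tr(T+T^*)^2=2\|T\|_P^2+2\tr T^2
\end{equation}
at the point $P$.

We denote by $\Pp_m=\SL(m,\R)/\SO(m)$ the submanifold of $\Pp(\R^m)$ defined by $\det P=1$. Its solvable Iwasawa group $A_mN_m$ consists of the upper triangular matrices in $\SL(m,\R)$ with positive diagonal, and $N_m$ is the unipotent subgroup. By~\eqref{eq:killing}, the left-invariant metric of $A_mN_m$ is given by $T\mapsto\tr(T+T^t)^2$.

The following standard fact reduces our problems to the spaces $\Pp_m$.

\begin{lemma}\label{lem:rank}
Let $\bar M$ be an irreducible symmetric space of non-compact type and rank at least $\max\{m,9\}$, with solvable Iwasawa group $AN$. There are a homomorphism $j\colon\SL(m,\R)\to\Isom(\bar M)$ and a $j$-equivariant, homothetic, totally geodesic embedding $\Pp_m\to\bar M$ preserving base points, with $j(A_mN_m)\subset AN$ and $j(N_m)\subset N$.
\end{lemma}

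\begin{proof}
Let $\g{g}$ be the isometry Lie algebra of $\bar M$ and $\theta$ its Cartan involution. The restricted root system is classical, so it contains simple roots $\alpha_1,\dots,\alpha_{m-1}$ forming a diagram of type $A_{m-1}$. Choose $E_i\in\g{g}_{\alpha_i}$ such that, for $F_i=-\theta E_i$, the bracket $H_i=[E_i,F_i]\in\g{a}$ is the coroot of $\alpha_i$. If $(a_{ik})$ is the Cartan matrix and $i\ne k$, neither $\alpha_i-\alpha_k$ nor $\alpha_k+(1-a_{ik})\alpha_i$ is a root. Hence the $E_i,F_i,H_i$ satisfy the Serre relations (see~\cite[Chapters~II and~VI]{Knapp}).

We obtain an injective homomorphism $\g{sl}(m,\R)\to\g{g}$ that intertwines the Cartan involutions and respects the Iwasawa decompositions. Like every representation of $\g{sl}(m,\R)$, the resulting one on $\g{g}$ integrates to $\SL(m,\R)$. This defines $j$. The orbit of the base point is totally geodesic, and it is homothetic to $\Pp_m$ because $\Pp_m$ is isotropy irreducible.
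\end{proof}

For $H\in\Pp(V)$ and $v\in V$, let $\Phi(H,v)$ be the inner product on $V\oplus\R$ with quadratic form
\[
(z,s)\longmapsto H(z-sv,z-sv)+s^2 .
\]
The map $\Phi$ is injective and $\GL(V)$-equivariant, and $\det\Phi(H,v)=\det H$ in any basis of $V$.

\begin{lemma}[cf.~\cite{CO}]\label{lem:Phi}
For maps $h\colon M\to\Pp(V)$ and $u\colon M\to V$ we have
\[
\Phi(h,u)^*g_{V\oplus\R}=h^*g_V+2\,h(du,du).
\]
\end{lemma}

\begin{proof}
In matrix form, $P=\Phi(h,u)=T^t\left(\begin{smallmatrix}h&0\\0&1\end{smallmatrix}\right)T$ with $T=\left(\begin{smallmatrix}\id&-u\\0&1\end{smallmatrix}\right)$. Differentiating, we get
\[
T(P^{-1}dP)T^{-1}=\begin{pmatrix}h^{-1}dh&-du\\-du^t\,h&0\end{pmatrix}.
\]
The trace of the square of this matrix is the stated expression.
\end{proof}

\section{Completely solvable subgroups of Iwasawa groups}\label{sec:solvable}

In \S\ref{subsec:cs} we recall some facts about completely solvable Lie algebras, and in \S\ref{subsec:cs_proof} we prove Theorem~\ref{th:solvable}.

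\subsection{Completely solvable Lie algebras}\label{subsec:cs}\hfill

A solvable real Lie algebra $\g{s}$ is \emph{completely solvable} if every $\ad X$ has only real eigenvalues. The exponential map of the corresponding simply connected group $S$ is then a diffeomorphism. We say that a representation $\rho$ of $\g{s}$ is \emph{triangular} if every $\rho(X)$ has only real eigenvalues. By Lie's theorem, such a representation preserves a complete flag. If it is faithful, it integrates to a closed embedding of $S$, because the exponential map of the group of triangular matrices with positive diagonal is also a diffeomorphism.

We need the following known form of Ado's theorem.

\begin{lemma}\label{lem:triangular}
A completely solvable Lie algebra $\g{s}$ has a faithful triangular representation. If $\g{s}$ is nilpotent, it has a faithful representation by nilpotent matrices.
\end{lemma}

\begin{proof}
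The second claim is Birkhoff's theorem~\cite{Birkhoff}. For the first, let $\pi_0$ be a faithful complex representation of $\g{s}$ on $E$, and let $\g{h}$ be a Cartan subalgebra. Then $\g{s}=\g{h}+[\g{s},\g{s}]$, and the weights of $\g{h}$ on $\g{s}$ are real. Hence, for each $\mu\in\g{h}^*$, the sum $E^\mu$ of the generalized weight spaces of $\g{h}$ whose weights have imaginary part $\mu$ is $\g{s}$-invariant.

By Lie's theorem, $\pi_0$ acts on $E^\mu$ by triangular complex matrices, whose diagonal entries vanish on $[\g{s},\g{s}]$. The imaginary parts of these entries restrict to $\mu$ on $\g{h}$, so they all equal one character $\tilde\mu$ of $\g{s}$. Replace $\pi_0$ by $\pi_0-i\tilde\mu\id$ on each $E^\mu$. The new representation has real eigenvalues and agrees with $\pi_0$ on $[\g{s},\g{s}]$. It remains to regard it as a real representation and to add a faithful diagonal representation of $\g{s}/[\g{s},\g{s}]$.
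\end{proof}

\subsection{Proof of the embedding result}\label{subsec:cs_proof}\hfill

Let $\g{l}$ be any real Lie algebra and $\sigma$ a representation of $\g{l}$ on a space $V$ of dimension $d$. A \emph{cocycle} is a linear map $q\colon\g{l}\to V$ with $q[X,Y]=\sigma(X)q(Y)-\sigma(Y)q(X)$. It defines a representation $\rho\colon\g{l}\to\g{sl}(V\oplus\R)$ by
\begin{equation}\label{eq:rho}
\rho(X)=\begin{pmatrix}\sigma(X)&q(X)\\0&0\end{pmatrix}-\kappa(X)\id,\qquad \kappa(X)=\frac{\tr\sigma(X)}{d+1}.
\end{equation}
Assume that $q$ is injective, so that $\rho$ is faithful. Fix a complement $U$ of $q(\g{l})$ in $V$ and an inner product on $U$. Every inner product $b$ on $\g{l}$ then determines an inner product $h_b$ on $V$, which extends the one on $U$ and satisfies $h_b(q(X),q(Y))=b(X,Y)$ and $q(\g{l})\perp U$.

\begin{proposition}\label{prop:cocycle}
Let $g$ be an inner product on $\g{l}$, and let $\Lambda>0$ satisfy $\|\sigma(X)\|_{h_g}^2\le\Lambda\, g(X,X)$ for all $X\in\g{l}$. For each $c\ge16\Lambda$ there is an inner product on $V\oplus\R$ for which
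\[
\tr\bigl(\rho(X)+\rho(X)^*\bigr)^2=c\,g(X,X),\qquad\text{for all }X\in\g{l}.
\]
\end{proposition}

\begin{proof}
Consider the inner product $\frac c2h_b\oplus1$ on $V\oplus\R$. Adjoints in $\End(V)$ are not affected by the factor $c/2$. A block computation gives
\[
\tr\bigl(\rho(X)+\rho(X)^*\bigr)^2=Q_b(X)+c\,b(X,X),
\]
where the quadratic form
\begin{align*}
Q_b(X)&=\tr\bigl(\sigma(X)+\sigma(X)^*-2\kappa(X)\id\bigr)^2+4\kappa(X)^2\\
&=\tr\bigl(\sigma(X)+\sigma(X)^*\bigr)^2-4(d+1)\kappa(X)^2
\end{align*}
depends continuously on $b$ and is independent of $c$. The two expressions show that $0\le Q_b(X)\le4\|\sigma(X)\|_{h_b}^2$.

Let $\mathcal{B}$ be the compact convex set of inner products $b$ with $g/2\le b\le g$. For $b\in\mathcal{B}$ we have $h_g/2\le h_b\le h_g$. Computing in a basis that is orthogonal for both $h_g$ and $h_b$, we get $\|T\|_{h_b}^2\le2\|T\|_{h_g}^2$ for every $T\in\End(V)$. Thus $0\le Q_b\le8\Lambda g$, and the continuous map $b\mapsto g-Q_b/c$ sends $\mathcal{B}$ into itself. By Brouwer's theorem it has a fixed point $b$, and then $Q_b+cb=cg$.
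\end{proof}

If $\pi$ is a faithful representation of $\g{l}$ on $E$, we may take
\begin{equation}\label{eq:left}
V=\End(E),\qquad \sigma(X)T=\pi(X)T,\qquad q=\pi.
\end{equation}
Ado's theorem now yields the following statement.

\begin{corollary}\label{cor:Ado}
Every real Lie algebra $\g{l}$ has a faithful representation $\rho$ with the following property: each inner product on $\g{l}$, multiplied by any sufficiently large constant, is equal to $X\mapsto\tr(\rho(X)+\rho(X)^*)^2$ for some inner product on the representation space.
\end{corollary}

\begin{lemma}\label{lem:subgroup}
In Proposition~\ref{prop:cocycle}, suppose that $\g{l}=\g{s}$ is completely solvable and that $\sigma$ is triangular. Then the simply connected group $(S,cg)$ is isometrically isomorphic to a closed subgroup of $A_{d+1}N_{d+1}$. If $\sigma(\g{s})$ consists of nilpotent matrices, this subgroup lies in $N_{d+1}$.
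\end{lemma}

\begin{proof}
The representation $\rho$ is faithful and triangular. Take a basis of $V\oplus\R$ that is adapted to an invariant complete flag and orthonormal for the inner product of Proposition~\ref{prop:cocycle}. In this basis, $\rho$ is a linear isometry of $(\g{s},cg)$ into the Lie algebra of $A_{d+1}N_{d+1}$. It integrates to a closed embedding of $S$, which is isometric by left invariance. If $\sigma(X)$ is nilpotent, then so is $\rho(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:solvable}]
Take $\pi$ as in Lemma~\ref{lem:triangular} and define $\sigma$ and $q$ by~\eqref{eq:left}. Then $\sigma(X)$ has the same eigenvalues as $\pi(X)$. Lemma~\ref{lem:subgroup} proves the claim for $\Pp_{d+1}$, where $d=\dim V$ does not depend on $g$. Lemma~\ref{lem:rank} transfers it to every irreducible symmetric space of non-compact type and rank at least $r=\max\{d+1,9\}$.
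\end{proof}

\begin{remark}\label{rem:Frobenius}
Let $G\subset\GL(E)$ be any closed subgroup with a left-invariant metric $g$. It acts affinely on $V=\End(E)$ by $T\mapsto\gamma T+\gamma-\id$. This gives a closed embedding $G\to\GL(V\oplus\R)$, whose differential $\hat\rho$ is~\eqref{eq:rho} for the data~\eqref{eq:left}, without the term $\kappa$. For the inner product $c\,h_b\oplus1$ we have $\|\hat\rho(X)\|^2=\|\sigma(X)\|^2_{h_b}+c\,b(X,X)$, and the same fixed point argument applies. Hence, for large $c$, the group $(G,cg)$ is isometrically isomorphic to a closed subgroup of $\GL(d+1,\R)$ with the left-invariant metric $T\mapsto\tr TT^t$. This includes compact groups with metrics that are not bi-invariant, a case raised in~\cite{Jab:emb}.
\end{remark}

\section{Embeddings of homogeneous Ricci solitons}\label{sec:solitons}

We summarize the structure of homogeneous expanding Ricci solitons in \S\ref{subsec:solv}, and we prove Theorem~\ref{th:solitons} in \S\ref{subsec:solv_proof}.

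\subsection{Solvsolitons}\label{subsec:solv}\hfill

A complete Riemannian manifold $(M,g)$ is an \emph{expanding Ricci soliton} if its Ricci tensor equals $\lambda g+\mathcal{L}_\xi g$ for some vector field $\xi$ and some $\lambda<0$. Suppose that $M$ is homogeneous. By B\"ohm and Lafuente~\cite{BL}, Jablonski~\cite{Jab:crelle} and Lauret~\cite[\S4]{Lauret}, $M$ is isometric to a simply connected completely solvable Lie group $S$ with a left-invariant metric $g$ such that:
\begin{enumerate}[(S1)]
\item The Ricci operator is $\Ric=\lambda\id+D$, where $D$ is a symmetric derivation of $\g{s}$.
\item There is an orthogonal decomposition $\g{s}=\g{b}\oplus\g{u}$, where $\g{u}$ is the nilradical and $\g{b}$ is an abelian subalgebra. For $B\in\g{b}$, the operator $\ad B$ is symmetric and $\tr(\ad B)^2=|\lambda|\,g(B,B)$.
\item The Ricci operator of $\g{u}$ is $\lambda\id+D_1$, where $D_1$ is a symmetric positive definite derivation of $\g{u}$ that commutes with $\ad\g{b}$.
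\end{enumerate}
For the last two properties of $D_1$, see also~\cite[Lemma~2.2 and Theorem~4.14]{Heber}. The flat case is $\g{s}=\g{u}=\R^n$, where any $\lambda<0$ is allowed.

\subsection{Proof of the embedding result}\label{subsec:solv_proof}\hfill

We first construct a cocycle with values in a space of dimension $n=\dim\g{s}$. It is the affine structure associated with an invertible derivation (cf.~\cite{Sch}).

\begin{proposition}\label{prop:affine}
There is a triangular representation $\sigma$ of $\g{s}$ on $\g{s}$ for which the identity map is a cocycle and
\[
\|\sigma(X)\|_g^2\le(2n+1)|\lambda|\,g(X,X),\qquad\text{for all }X\in\g{s}.
\]
\end{proposition}

\begin{proof}
Let $B,B'\in\g{b}$ and $Y,Y'\in\g{u}$. The formula $\sigma_0(B+Y)(B'+Y')=[B+Y,Y']$ defines a triangular representation of $\g{s}$. Put $q_0(B+Y)=B+D_1Y$. By (S2) and (S3),
\[
q_0[B+Y,B'+Y']=[B+Y,D_1Y']-[B'+Y',D_1Y],
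\]
so $q_0$ is a bijective cocycle for $\sigma_0$. Hence the identity is a cocycle for $\sigma=q_0^{-1}\sigma_0\,q_0$, which is given by
\[
\sigma(B+Y)(B'+Y')=[B,Y']+D_1^{-1}[Y,D_1Y'].
\]

By (S2) we have $\|\sigma(B)\|_g^2=|\lambda|\,|B|^2$. Let $e_1,\dots,e_k$ be an orthonormal basis of $\g{u}$ with $D_1e_i=d_ie_i$. Then $\sigma(e_i)e_j=p_{ij}[e_i,e_j]$, where $p_{ij}=d_j/(d_i+d_j)$ satisfies $p_{ij}^2+p_{ji}^2\le1$. The scalar curvature of $\g{u}$ is $-\frac14\sum_{i,j}|[e_i,e_j]|^2$, and by (S3) it also equals $k\lambda+\tr D_1$. Therefore
\[
\sum_i\|\sigma(e_i)\|_g^2\le\frac12\sum_{i,j}|[e_i,e_j]|^2=-2(k\lambda+\tr D_1)\le2n|\lambda|.
\]
By the Cauchy--Schwarz inequality,
\[
\|\sigma(B+Y)\|_g^2\le|\lambda|\bigl(|B|+\sqrt{2n}\,|Y|\bigr)^2\le(2n+1)|\lambda|\,|B+Y|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:isom}
The full isometry group $G$ of $(S,g)$ is linear.
\end{proposition}

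\begin{proof}
Let $\varphi_t$ be the automorphism of $S$ with differential $e^{tD}$. Then $\varphi_t^*g=g(e^{2tD}\cdot,\cdot)$, where we regard $D=\Ric-\lambda\id$ as a tensor field. Every isometry of $g$ preserves this tensor field, and hence preserves $\varphi_t^*g$. It follows that $\varphi_t$ normalizes $G$. We can thus form the Lie group $\hat G=\R\ltimes G$, which contains $\hat S=\R\ltimes S$. Let $\pi$ be the restriction to $G$ of the adjoint representation of $\hat G$. We will show that $\pi$ is a closed embedding.

First observe that
\begin{equation}\label{eq:center}
Z\in\g{s},\quad\ad Z=0,\quad DZ=0\qquad\Longrightarrow\qquad Z=0.
\end{equation}
Indeed, central vectors have non-negative Ricci curvature~\cite[Corollary~1.3]{Milnor}, whereas $\Ric Z=\lambda Z$ with $\lambda<0$.

Let $\gamma\in\ker\pi$. Then $\gamma$ commutes with the connected group $\hat S$. So it is the right translation by an element $z=\exp Z$ of $S$, and $z$ is fixed by every $\varphi_t$. In particular, $DZ=0$. Since $\gamma$ is an isometry, $\Ad(z)=e^{\ad Z}$ is orthogonal. As $\ad Z$ has real eigenvalues, this forces $\ad Z=0$. By~\eqref{eq:center}, $\gamma$ is the identity.

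The Lie algebra $\hat{\g{s}}$ of $\hat S$ is a $\pi(S)$-invariant subspace. The representation of $\g{s}$ on $\hat{\g{s}}$ is triangular, and it is faithful by~\eqref{eq:center}. So it integrates to a closed embedding of $S$, and $\pi|_S$ is proper. Finally, $G=SK$, where $K$ is the compact isotropy group at the identity. Hence $\pi$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:solitons}]
By Proposition~\ref{prop:affine} and the normalization of $\lambda$, we may take $V=\g{s}$, $q=\id$, $\Lambda=1/16$ and $c=1$ in Proposition~\ref{prop:cocycle}. Lemma~\ref{lem:subgroup} gives the embedding in~(i).

For the lower bound, consider the Lie algebra with orthonormal basis $e_1,\dots,e_n$ and non-zero brackets $[e_1,e_i]=a_ie_{i+1}$, $2\le i\le n-1$, where $a_i^2=(i-1)(n-i)$. Its Ricci operator is diagonal, with entries $-\frac12\sum a_i^2$ on $e_1$ and $i-1-\frac n2$ on $e_i$ for $i\ge2$. So $\Ric-\lambda\id$ is a derivation for $\lambda=-1-\frac12\sum a_i^2$, and we have an expanding Ricci soliton of nilpotency step $n-1$.

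Suppose that this soliton is homothetic to a subgroup of $A_mN_m$. Isometric simply connected completely solvable groups are isomorphic~\cite{Alek}, so its Lie algebra has a faithful triangular representation on $\R^m$. On each generalized weight space it acts by scalars plus strictly triangular matrices. Its step is therefore at most $m-1$, which gives $m\ge n$.

Item (ii) follows from Proposition~\ref{prop:isom} and Theorem~\ref{th:main}.
\end{proof}

\section{Equivariant isometric embeddings of cocompact actions}\label{sec:cocompact}

In \S\ref{subsec:proper} we set up averaging for proper actions and state the Nash--Moser theorem. In \S\ref{subsec:proper_proof} we prove Theorem~\ref{th:main} and discuss its hypotheses.

\subsection{Proper cocompact actions}\label{subsec:proper}\hfill

Let $G$ act on $M$ as in Theorem~\ref{th:main}. Fix a compact set $C\subset M$ with $GC=M$, and a left Haar measure $d\gamma$ on $G$. Any continuous equivariant map $f$ from $M$ to a manifold with a proper $G$-action is proper. Indeed, for a compact set $K$ we have
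\[
f^{-1}(K)\subset\{\gamma\in G:\gamma f(C)\cap K\ne\emptyset\}\cdot C.
\]

Take $\psi\in C_c^\infty(M)$ non-negative and positive on $C$. Dividing $\psi$ by the positive invariant function $x\mapsto\int_G\psi(\gamma^{-1}x)\,d\gamma$, we get a function $\chi\in C_c^\infty(M)$ with
\[
\chi\ge0,\qquad\int_G\chi(\gamma^{-1}x)\,d\gamma=1\quad\text{for all }x\in M.
\]
Let $\mathcal{E}$ be a $G$-vector bundle over $M$. For a section $s$ defined near $\supp\chi$, the section
\[
\mathcal{A}s=\int_G\gamma\cdot(\chi s)\,d\gamma
\]
is invariant, and $\mathcal{A}s=s$ if $s$ is invariant. The same averaging produces invariant fiber metrics and invariant connections on $\mathcal{E}$, and invariant Riemannian metrics on $M$. If $V$ is a representation of $G$, the invariant sections of $M\times V$ are the equivariant maps $M\to V$. Its invariant fiber metrics are the equivariant maps $M\to\Pp(V)$.

We grade the space $\Gamma^G(\mathcal{E})$ of invariant sections by the norms $\|s\|_k=\sum_{j\le k}\sup_M|\nabla^js|$, defined with invariant metrics and connections. They are finite by cocompactness. We use the language of tame Fr\'echet spaces from~\cite{Hamilton}. Sections over a compact manifold, possibly with boundary, form a tame space; tame direct summands of tame spaces are tame; and non-linear differential operators over a compact manifold are smooth tame maps~\cite[\S\S II.1.3 and II.2.2]{Hamilton}.

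\begin{lemma}\label{lem:tame}
The spaces $\Gamma^G(\mathcal{E})$ are tame, and equivariant non-linear differential operators define smooth tame maps between open subsets of them.
\end{lemma}

\begin{proof}
Let $\Omega$ be a compact domain with smooth boundary whose interior contains $\supp\chi$. Since $G\Omega=M$, the restriction map $\mathcal{R}\colon\Gamma^G(\mathcal{E})\to\Gamma(\mathcal{E}|_\Omega)$ preserves all the norms. At points of $\Omega$, only the compact set $L=\{\gamma:\gamma\Omega\cap\Omega\ne\emptyset\}$ contributes to $\mathcal{A}s$. Thus $\|\mathcal{A}s\|_k\le\vol(L)\|\chi s\|_k\le C_k\|s\|_k$ for $s\in\Gamma(\mathcal{E}|_\Omega)$. As $\mathcal{A}\mathcal{R}=\id$, the space $\Gamma^G(\mathcal{E})$ is a tame direct summand of $\Gamma(\mathcal{E}|_\Omega)$. An equivariant differential operator $\mathcal{F}$ factors as $\mathcal{A}\circ\mathcal{F}|_\Omega\circ\mathcal{R}$, so it is smooth tame.
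\end{proof}

\begin{theorem}[Nash--Moser, {\cite[Theorem~III.1.1.3]{Hamilton}}]\label{th:NM}
Let $F_1$, $F_2$ be tame spaces, $\mathcal{U}\subset F_1$ an open set and $\mathcal{F}\colon\mathcal{U}\to F_2$ a smooth tame map. Suppose that the derivatives $D\mathcal{F}(u)$, $u\in\mathcal{U}$, have linear right inverses that form a smooth tame map $\mathcal{U}\times F_2\to F_1$. Then $\mathcal{F}(\mathcal{U})$ is a neighborhood of $\mathcal{F}(u_0)$ for each $u_0\in\mathcal{U}$.
\end{theorem}

A map $w$ from $M$ to a vector space is \emph{free} at $x$ if its partial derivatives $\partial_iw$ and $\partial_i\partial_jw$, $i\le j$, are linearly independent at $x$. Equivalently, for any Levi-Civita connection $\nabla$, the linear map defined by $dw$ and $\nabla dw$ on $T_xM\oplus S^2T_xM$ is injective. Every manifold has a free embedding into a Euclidean space: compose any embedding with the map $y\mapsto(y_i,y_iy_j)_{i\le j}$.

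\subsection{Proof of the embedding result}\label{subsec:proper_proof}\hfill

From here until the proof of Theorem~\ref{th:main}, we assume that $G$ is a closed subgroup of $\GL(V_0)$. Our first task is to find an equivariant free embedding into a representation. We use the method of representative functions of Mostow~\cite{Mostow} and Palais~\cite{Palais}. A function on $M$ is \emph{$G$-finite} if its translates span a finite-dimensional space.

\begin{lemma}\label{lem:dense}
Every $\phi\in C^\infty(M)$ can be approximated in the $C^2$-norm on any compact set $K$ by smooth $G$-finite functions.
\end{lemma}

\begin{proof}
Let $p$ be a polynomial in the matrix entries of $\gamma\in G$, and let $\eta\in C_c^\infty(M)$. The smooth function
\[
I(p,\eta)(x)=\int_Gp(\gamma)\,\eta(\gamma^{-1}x)\,d\gamma
\]
is $G$-finite. Indeed, its translate by $\delta\in G$ is $I(p(\delta^{-1}\cdot),\eta)$, and $p(\delta^{-1}\cdot)$ is a polynomial of the same degree as $p$.

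Put $\eta_\gamma=\chi\cdot(\phi\circ\gamma)$, so that $\phi(x)=\int_G\eta_\gamma(\gamma^{-1}x)\,d\gamma$. The set $L=\{\gamma:\gamma(\supp\chi)\cap K\ne\emptyset\}$ is compact, and $\gamma\mapsto\eta_\gamma$ is continuous for the $C^2$-norm $\|\cdot\|_2$ of an invariant metric. Given $\varepsilon>0$, a partition of unity on $L$ and the Stone--Weierstrass theorem provide $\gamma_1,\dots,\gamma_l\in L$ and polynomials $p_1,\dots,p_l$ with
\[
\Bigl\|\eta_\gamma-\sum_ip_i(\gamma)\eta_{\gamma_i}\Bigr\|_2<\varepsilon,\qquad\text{for all }\gamma\in L.
\]
All these functions are supported in $\supp\chi$, so elements $\gamma\notin L$ do not contribute to the integrals, or to their derivatives, at points of $K$. Since $G$ acts isometrically, the $C^2$-norm of $\phi-\sum_iI(p_i,\eta_{\gamma_i})$ on $K$ is at most $\varepsilon\vol(L)$.
\end{proof}

\begin{proposition}\label{prop:free}
There are a closed embedding $\sigma\colon G\to\GL(W)$ and an injective equivariant map $w\colon M\to W$ that is free at every point.
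\end{proposition}

\begin{proof}
Choose an equivariant map $k\colon M\to\Pp(V_0)\subset S^2V_0^*$. Since $G$ acts properly on $\Pp(V_0)$, the map $k$ is proper. So $K=k^{-1}(k(C))$ is a compact set containing $C$.

Apply Lemma~\ref{lem:dense}, on a compact neighborhood of $K$, to the components of a free embedding of $M$. We obtain $G$-finite functions $\phi_1,\dots,\phi_l$ such that $(\phi_1,\dots,\phi_l)$ is injective on $K$ and free at each point of $K$. Let $F$ be the finite-dimensional space spanned by their translates. The evaluation map $\ev\colon M\to F^*$ is equivariant. It is injective on $K$ and free at each point of $K$, because $(\phi_1,\dots,\phi_l)$ is the composition of $\ev$ with a linear map. Put
\[
W=V_0\oplus S^2V_0^*\oplus F^*,\qquad w=(0,k,\ev).
\]
The summand $V_0$ makes the representation on $W$ a closed embedding. The map $w$ is free on $C$, and hence everywhere by equivariance. Suppose that $w(x)=w(y)$. After applying an element of $G$ we may assume that $x\in C$. Then $k(x)=k(y)$ gives $y\in K$, and $\ev(x)=\ev(y)$ gives $x=y$.
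\end{proof}

Let $V=W^*$, and write $\langle\cdot,\cdot\rangle$ for the pairing between $V$ and $W$. Note that $W$ and $w$ depend only on the action. We now fix an invariant metric $g$ on $M$, with Levi-Civita connection $\nabla$. The next proposition solves the equation $h(du,du)=g$ by linear algebra. The additional identity in its statement is what will allow us to perturb the solution.

\begin{proposition}\label{prop:exact}
There are equivariant maps $u_0\colon M\to V$ and $h\colon M\to\Pp(V)$ such that $h(du_0,du_0)=g$ and
\begin{equation}\label{eq:dual}
h\bigl(v,du_0(X)\bigr)=\langle v,dw(X)\rangle,\qquad\text{for all }v\in V,\ X\in TM.
\end{equation}
\end{proposition}

\begin{proof}
Since $w$ is free, the equivariant bundle map
\[
M\times V\to T^*M\oplus S^2T^*M,\qquad v\mapsto\bigl(\langle v,dw\rangle,\langle v,\nabla dw\rangle\bigr),
\]
is surjective. An invariant fiber metric on $M\times V$ determines an equivariant right inverse. Hence there is an equivariant map $u_0$ with
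\[
\langle u_0,dw\rangle=0,\qquad\langle u_0,\nabla dw\rangle=-g.
\]
Differentiating the first identity and using the second, we get
\begin{equation}\label{eq:pairing}
\langle du_0(Y),dw(X)\rangle=g(X,Y).
\end{equation}

Let $\nu_x\subset V$ be the annihilator of $dw(T_xM)$. By~\eqref{eq:pairing}, $du_0$ is injective and $V=du_0(T_xM)\oplus\nu_x$. Define $h_x$ by declaring this sum orthogonal, making $du_0$ an isometry onto the first summand, and using the invariant fiber metric on the second. Then $h$ is smooth and equivariant, and $h(du_0,du_0)=g$. Identity~\eqref{eq:dual} holds for $v=du_0(Y)$ by~\eqref{eq:pairing}, and both sides vanish for $v\in\nu_x$.
\end{proof}

From now on $h$ is kept fixed.

\begin{proposition}\label{prop:open}
Every invariant symmetric $2$-tensor sufficiently close to $g$ in the $C^\infty$-topology equals $h(du,du)$ for some equivariant map $u\colon M\to V$.
\end{proposition}

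\begin{proof}
Consider the equivariant differential operator
\[
\mathcal{F}\colon\Gamma^G(M\times V)\to\Gamma^G(S^2T^*M),\qquad\mathcal{F}(u)=h(du,du),
\]
which satisfies $\mathcal{F}(u_0)=g$. For each $u$, define a $W$-valued $1$-form $\omega_u$ and a $W$-valued symmetric tensor $\beta_u$ by
\[
\langle v,\omega_u(X)\rangle=h\bigl(v,du(X)\bigr),\qquad\beta_u(X,Y)=(\nabla_X\omega_u)(Y)+(\nabla_Y\omega_u)(X).
\]
Here $\nabla$ is coupled with the ordinary derivative of $W$-valued functions. For an equivariant map $v\colon M\to V$ we have
\[
D\mathcal{F}(u)v\,(X,Y)=\langle dv(X),\omega_u(Y)\rangle+\langle dv(Y),\omega_u(X)\rangle.
\]
If $\langle v,\omega_u\rangle$ vanishes identically, differentiation gives $\langle dv(X),\omega_u(Y)\rangle=-\langle v,(\nabla_X\omega_u)(Y)\rangle$. Therefore
\begin{equation}\label{eq:linearized}
\langle v,\omega_u\rangle=0\qquad\Longrightarrow\qquad D\mathcal{F}(u)v=-\langle v,\beta_u\rangle.
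\end{equation}

Define the equivariant bundle map
\[
J_u\colon M\times V\to T^*M\oplus S^2T^*M,\qquad J_uv=\bigl(\langle v,\omega_u\rangle,\langle v,\beta_u\rangle\bigr).
\]
At each point it depends smoothly on the $2$-jet of $u$. By cocompactness, the set $\mathcal{U}$ of those $u$ for which $J_u$ is everywhere surjective is open. By~\eqref{eq:dual} we have $\omega_{u_0}=dw$ and $\beta_{u_0}=2\nabla dw$. Since $w$ is free, $u_0\in\mathcal{U}$.

For $u\in\mathcal{U}$ and $\tau\in\Gamma^G(S^2T^*M)$, put
\[
\mathcal{V}(u)\tau=J_u^*(J_uJ_u^*)^{-1}(0,-\tau),
\]
where the adjoint is taken with respect to $h$ and $g$. By~\eqref{eq:linearized} we have $D\mathcal{F}(u)\mathcal{V}(u)\tau=\tau$. The map $(u,\tau)\mapsto\mathcal{V}(u)\tau$ is an equivariant differential operator, of order two in $u$, and linear of order zero in $\tau$. By Lemma~\ref{lem:tame}, both $\mathcal{F}$ and $\mathcal{V}$ are smooth tame, and Theorem~\ref{th:NM} applies.
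\end{proof}

We can now assemble the embedding.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (i). Take $\sigma$, $W$ and $w$ from Proposition~\ref{prop:free}, and let $\sigma^\vee$ be the dual representation on $V=W^*$. Put
\[
E=(W\oplus\R)\oplus(V\oplus\R),\qquad\rho=\sigma\oplus1\oplus\sigma^\vee\oplus1.
\]
Using a basis of $W$ and its dual basis, we identify $E$ with $\R^m$, where $m=2\dim W+2$. Then $\rho$ is a closed embedding of $G$ into $\SL(m,\R)$, and it does not depend on any metric.

Given an invariant metric $g$, take $h$ from Proposition~\ref{prop:exact}, and let $\check h\colon M\to\Pp(W)$ be the family of dual inner products. The symmetric tensor
\[
\tau=\check h^*g_W+2\,\check h(dw,dw)+h^*g_V
\]
is invariant, and $g-\tau/c$ tends to $g$ in the $C^\infty$-topology as $c\to\infty$. By Proposition~\ref{prop:open}, for all large $c$ there is an equivariant map $u\colon M\to V$ with $h(du,du)=g-\tau/c$. Define
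\[
f=\Phi(\check h,w)\oplus\Phi\bigl(h,\sqrt{c/2}\;u\bigr)\colon M\to\Pp(E).
\]
This map is $\rho$-equivariant. It takes values in $\Pp_m$, since $\det\check h\cdot\det h=1$. By Lemma~\ref{lem:Phi},
\[
f^*g_E=\tau+c\,h(du,du)=cg.
\]
Moreover, $f$ is injective because $w$ and $\Phi$ are, and it is proper because $G$ acts properly on $\Pp_m$ through $\rho$. So $f$ is a proper isometric embedding of $(M,cg)$. This proves (iii), and the last assertion of the theorem follows from Lemma~\ref{lem:rank}.

Since invariant metrics exist, (iii) implies (ii).

Finally, assume (ii), and let $f\colon M\to\bar M$ be an embedding that is equivariant with respect to $\rho\colon G\to\Isom(\bar M)$. As the action is effective, $\rho$ is injective. Suppose that $\rho(\gamma_i)\to\id$, and fix $x\in M$. Then $f(\gamma_ix)\to f(x)$, and hence $\gamma_ix\to x$. By properness the sequence $\gamma_i$ is relatively compact. Its limit points lie in $\ker\rho$, so $\gamma_i$ tends to the identity. Thus $\rho$ is a homeomorphism onto its image, which is therefore locally compact and hence closed. The adjoint representation identifies $\Isom(\bar M)$ with an open and closed subgroup of the automorphism group of its Lie algebra. Consequently $G$ is linear.
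\end{proof}

We conclude with three examples that delimit Theorem~\ref{th:main}.

\begin{remark}\label{rem:scale}
The constant $c$ cannot be omitted. Write the hyperbolic plane of curvature $-a^2$ as the Lie group with orthonormal basis $H,X$ and $[H,X]=aX$. For an equivariant isometric immersion into $\Pp_m$ we have $\rho(X)\ne0$, so $\rho(H)$ has two eigenvalues that differ by $a$. By Schur's inequality, $1=\tr(\rho(H)+\rho(H)^*)^2\ge2a^2$. Hence no such immersion exists, for any $m$, when $a^2>1/2$.
\end{remark}

\begin{remark}\label{rem:cocompact}
Let the torus $T^2$ act on $\R\times T^2$ by translations, with the invariant metric
\[
g=dr^2+\cosh^2r\,(d\theta_1-\sqrt2\,d\theta_2)^2+d\theta_2^2.
\]
This manifold is complete, is locally isometric to $\R\mathsf{H}^2\times\R$, and has positive injectivity radius. Suppose that $f$ is an isometric immersion of $cg$ into $\Pp_m$, equivariant for some representation $\rho$. The Killing field $\xi=\sqrt2\,\partial_1+\partial_2$ has constant length, so $\|\rho(\xi)\|_{f(x)}$ is bounded by~\eqref{eq:killing}. Distinct weights of $T^2$ take distinct values on $\xi$, and hence $\rho(\partial_1)$ is a polynomial in $\rho(\xi)$. Then $\|\rho(\partial_1)\|_{f(x)}$ is bounded as well. This is impossible, because $\partial_1$ has length $\sqrt c\cosh r$.
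\end{remark}

\begin{remark}\label{rem:euclid}
Let $e_1,e_2,e_3$ be a basis of $\g{su}(2)$ with $[e_1,e_2]=e_3$. For any orthogonal representation $\pi$ there is a constant $C_\pi$ such that
\[
|\pi(e_3)v|\le|\pi(e_1)\pi(e_2)v|+|\pi(e_2)\pi(e_1)v|\le C_\pi\bigl(|\pi(e_1)v|+|\pi(e_2)v|\bigr)
\]
for every vector $v$. There are only finitely many representations of each dimension. Hence no single Euclidean space contains all Berger spheres as $\mathsf{SU}(2)$-orbits, even up to scaling. By Theorem~\ref{th:main}, a single space $\Pp_m$ does.
\end{remark}

\end{document}
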